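\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\title[Distinguishing number of primitive structures]{Distinguishing number of primitive homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{defin}{Definition}[section]
\newtheorem{lem}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem*{thm*}{Theorem}
\newtheorem*{coroll*}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem*{claim*}{Claim}
\newtheorem*{problem*}{Open Problem}
\newtheorem*{conj*}{Conjecture}

\newcommand{\MS}{\boldsymbol{M}}
\newcommand{\US}{\boldsymbol{U}_{\negthinspace\mathcal{S}}}
\newcommand{\SetS}{\mathcal{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\cl}[1]{\langle #1\rangle}


\begin{document}

\begin{abstract}
Laflamme, Nguyen Van Th\'e and Sauer conjectured that a countably infinite primitive homogeneous structure has distinguishing number 2 or $\omega$. We prove this for every finite relational language, and more generally whenever algebraic closure is uniformly locally finite. This includes all $\omega$-categorical structures, and all Fra\"{\i}ss\'e limits with strong amalgamation in any relational language.

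In the case of strong amalgamation, transitivity is enough, and the value is 2 exactly when the automorphism group has a nowhere dense base in a natural topology. The dichotomy of Bonato, Laflamme, Pawliuk and Sauer for Urysohn metric spaces is a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group of permutations of a set $X$. A colouring of $X$ is \emph{distinguishing} if no element of $G$ other than the identity preserves it, and the least number of colours in such a colouring is the \emph{distinguishing number} $D(G)$. For a structure $\MS$ we put $D(\MS)=D(\Aut(\MS))$. The notion goes back to Babai \cite{B77}, and its name to Albertson and Collins \cite{AC96}.

A relational structure is \emph{homogeneous} if every isomorphism between finite substructures extends to an automorphism. Two colours can be enough to destroy all of this symmetry, as Imrich, Klav\v{z}ar and Trofimov \cite{IKT07} showed for the Rado graph, whereas for the ordered rationals no finite number of colours will do. Laflamme, Nguyen Van Th\'e and Sauer \cite{LNS10} treated structures with free amalgamation and went through the catalogues of homogeneous graphs and directed graphs. Bonato and Deli\'c \cite{BD10} gave an adjacency condition that forces the value 2. The examples in \cite{LNS10} suggested the following, where a structure is called primitive if its automorphism group is.

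\begin{conj*}[\cite{LNS10}]
If $\MS$ is a countably infinite primitive homogeneous structure, then $D(\MS)$ is $2$ or $\omega$.
\end{conj*}

The finite counterpart is the theorem of Cameron, Neumann and Saxl \cite{CNS84}: apart from the symmetric and alternating groups, only finitely many finite primitive groups need more than two colours. The work closest to ours is that of Bonato, Laflamme, Pawliuk and Sauer \cite{BLPS}. They proved that the countable universal homogeneous metric space $\US$ with a given set of distances $\SetS$ has distinguishing number 2 or $\omega$, and they read off the value from the limit points and gaps of $\SetS$. As far as we know, the conjecture has remained open even for finite languages.

In this paper we obtain the dichotomy from a hypothesis on algebraic closure alone. Write $G_R$ for the pointwise stabilizer of a set $R$, and call $R$ a \emph{base} if $G_R=1$. The \emph{algebraic closure} $\acl(F)$ of a finite set $F\subseteq X$ is the union of the finite orbits of $G_F$. The group has \emph{no algebraicity} if $\acl(F)=F$ for all finite $F$. In that case the infinite orbits of the groups $G_F$ form a basis for a topology on $X$, the \emph{orbit topology}. More generally, algebraic closure is \emph{uniformly locally finite} if there is a function $\varphi:\omega\to\omega$ with $|\acl(F)|\leq\varphi(n)$ whenever $|F|\leq n$.

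\begin{thm*}[Main Theorem]
Let $\MS$ be a countably infinite structure and let $G=\Aut(\MS)$.
\begin{enumerate}
\item Suppose that $G$ is transitive and has no algebraicity. Then $D(\MS)=2$ if $G$ has a base that is nowhere dense in the orbit topology, and $D(\MS)=\omega$ otherwise.
\item Suppose that $G$ is primitive and has algebraicity, and that algebraic closure is uniformly locally finite. Then $D(\MS)=2$.
\end{enumerate}
In particular, $D(\MS)$ is $2$ or $\omega$ whenever $\MS$ is primitive and algebraic closure is uniformly locally finite.
\end{thm*}

We assemble the proof here from lemmas established in Sections \ref{sec:noalg} and \ref{sec:alg}, where the terms are defined.

\begin{proof}
Consider item (1). If some two points are not separated, then by Lemma~\ref{lem:sep} there is no nowhere dense base and $D(\MS)=\omega$. Otherwise the two assertions are Lemmas~\ref{lem:base} and~\ref{lem:nobase}.

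For item (2), Lemma~\ref{lem:minimal} applies if there is a minimal set, and Lemma~\ref{lem:blocks} applies if some infinite, coinfinite definable set contains no settled cell. The remaining case is Lemma~\ref{lem:last}.
\end{proof}

Homogeneous structures in a finite relational language are $\omega$-categorical, and in an $\omega$-categorical structure algebraic closure is uniformly locally finite. A homogeneous relational structure has no algebraicity exactly when its age has strong amalgamation. See \cite{C90} for these facts, which give the following.

\begin{coroll*}
The conjecture holds for all $\omega$-categorical structures, and hence for every finite relational language. In an arbitrary relational language it holds for all homogeneous structures with strong amalgamation, even with ``primitive'' weakened to ``transitive''.
\end{coroll*}

Every space $\US$ is transitive. It has no algebraicity, because a point $x$ outside a non-empty finite set $F$ can be duplicated over $F$ any number of times, with the copies at distance $d(x,F)$ from one another. Thus item (1) contains the dichotomy of \cite{BLPS}, with no case distinction on $\SetS$, and it applies equally to the generalized Urysohn spaces of Conant \cite{Co15}. We do not settle the conjecture for structures whose algebraic closure is not uniformly locally finite.

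We end the introduction with related work. Smith, Tucker and Watkins \cite{STW12} obtained the value 2 for infinite primitive groups with finite suborbits. Babai \cite{B22} proved Tucker's Infinite Motion Conjecture, and Lehner \cite{L23} extended this to closed locally compact groups of countable degree in which each non-identity element moves infinitely many points; see \cite{LWZ26} for a list version. In those results the algebraic closure of some finite set is the whole domain, so they apply to none of the groups in the Main Theorem. Invariant topologies for primitive groups appear in the work of Macpherson and Praeger \cite{MP90} and of Cameron \cite{C26}.

\section{General Notions and Preliminaries}

Throughout, $X$ is the countably infinite domain of $\MS$ and $G=\Aut(\MS)$ is transitive. The group $G$ is \emph{closed}: a permutation that agrees with some element of $G$ on each finite set belongs to $G$. A set $A\subseteq X$ is \emph{rigid} if its setwise stabilizer $\Stab(A)$ is trivial, so $D(G)=2$ exactly when there is a rigid set. The sets $gA$ with $g\in G$ are the \emph{translates} of $A$.

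Juxtaposition denotes union of finite sets or concatenation of tuples, so that $Fx=F\cup\{x\}$. ``Almost all'' means all but finitely many. We use freely that $E\subseteq\acl(F)$ implies $\acl(E)\subseteq\acl(F)$.

\begin{defin}
For a finite set $F\subseteq X$, a \emph{cell over $F$} is an infinite orbit of $G_F$. A \emph{cell} is a cell over some finite set.
\end{defin}

There are countably many cells. We need Neumann's separation lemma; see \cite{C90}.

\begin{lem}\label{lem:neumann}
Let a group $H$ act on a set with finite subsets $Y$ and $Z$. If every point of $Y$ has an infinite orbit, then $hY\cap Z=\emptyset$ for some $h\in H$.
\end{lem}

The next lemma lets a single colour class fix a nowhere dense set pointwise. It uses the classical device of labelling points of the perfect kernel of a space by the Cantor--Bendixson rank of the scattered part near them.

\begin{lem}\label{lem:mark}
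Let $Z$ be a separable metrizable space without isolated points, and let $R\subseteq Z$ be nowhere dense. There is a closed set $K\supseteq R$ such that every homeomorphism of $Z$ preserving $K$ fixes $R$ pointwise.
\end{lem}

\begin{proof}
We may assume that $R$ is closed and non-empty. Fix a metric, and call the closure of a non-empty open ball a \emph{disc}. A disc has no isolated points. Every neighbourhood of a point $p$ contains a sequence of pairwise disjoint discs that miss $p$ and converge to $p$.

Call a compact set an \emph{$n$-set} if its $n$th Cantor--Bendixson derivative is a single point. Every non-empty open set contains an $n$-set. This is clear for $n=0$, and for $n>0$ we take a point $p$ together with an $(n-1)$-set in the interior of each disc of a sequence as above.

Let $(r_n)_{n\geq1}$ be a sequence in $R$ each of whose tails is dense in $R$. Since $R$ is nowhere dense, we can recursively choose pairwise disjoint discs $V_n$ that miss $R$, with $V_n$ contained in the ball of radius $1/n$ about $r_n$. In the interior of $V_n$ choose a point $p_n$ and a sequence of discs converging to it as above. Let $C_n$ consist of $p_n$ and the even-numbered discs. Let $L_n$ consist of $p_n$ and an $(n-1)$-set in the interior of each odd-numbered disc. Then
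\[
K=R\cup\bigcup_{n\geq 1}(C_n\cup L_n)
\]
is closed, and every point of $R$ is the limit of a subsequence of $(p_n)$.

The chosen $(n-1)$-sets are scattered and open in $K$. Hence the largest subset of $K$ without isolated points is $P=R\cup\bigcup_n C_n$. The closure of $K\setminus P$ is $L=R\cup\bigcup_nL_n$, and $L\cap P=R\cup\{p_n:n\geq1\}$. In the space $L$ the point $p_n$ has rank $n$, while the points of $R$ belong to every finite derivative. A homeomorphism preserving $K$ preserves $P$ and $L$. It therefore fixes every $p_n$, and by continuity every point of $R$.
\end{proof}

\section{Structures without Algebraicity}\label{sec:noalg}

In this section $G$ has no algebraicity, so the cells over $F$ partition $X\setminus F$. If $x$ lies in a cell over $F$ and in a cell over $F'$, then the cell $G_{FF'}x$ is contained in both. Thus the cells do form a basis, and topological terms refer to the orbit topology. The group $G$ acts by homeomorphisms, there are no isolated points, and finite sets are closed and nowhere dense. Fix a list $T_0,T_1,\dots$ of all cells.

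Call distinct points $x,y$ \emph{separated} if they lie in different cells over some finite set that contains neither of them.

\begin{lem}\label{lem:sep}
If some two distinct points are not separated, then $D(G)=\omega$ and $G$ has no nowhere dense base. Otherwise the orbit topology is metrizable.
\end{lem}

\begin{proof}
Suppose that $x$ and $y$ are not separated, and let $T=G_xy$. No point of $T$ is separated from $x$. Let $F$ be finite and $y_1,y_2\in T\setminus F$. Choose $x'\in G_{y_1y_2}x$ outside $F$. Neither $y_1$ nor $y_2$ is separated from $x'$, so both lie in $G_Fx'$. Hence $T\setminus F$ lies in a single orbit of $G_F$, for every finite $F$.

Now let $y_1,y_2,z$ be distinct points of $T\setminus F$. Changing one coordinate at a time, we see that
\[
(y_1,y_2),\quad (z,y_2),\quad (z,y_1),\quad (y_2,y_1)
\]
lie in one orbit of $G_F$. As $G$ is closed, it contains every transposition of two points of $T$. So no finite colouring is distinguishing. Moreover, a base omits at most one point of $T$, and so has non-empty interior.

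Suppose instead that all pairs are separated. Let $x\in T$, where $T$ is a cell over $F$. For each $e\in F$ choose a finite set $F_e$ separating $x$ and $e$. The closure of the neighbourhood $T\cap\bigcap_{e\in F}G_{F_e}x$ of $x$ misses $F$ and all other cells over $F$, so it is contained in $T$. The topology is therefore regular and Hausdorff. It has a countable basis, so it is metrizable.
\end{proof}

For the rest of the section we assume that all pairs of distinct points are separated.

\begin{lem}\label{lem:base}
If $G$ has a nowhere dense base, then $D(G)=2$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:mark} to this base. The resulting set $K$ is rigid.
\end{proof}

\subsection{Shattered Cells}

For the converse we shall need small cells whose parameters avoid a given set. We show that any obstruction to finding them produces a nowhere dense base.

\begin{defin}
A cell $T$ is \emph{shattered} if for all finite sets $Y\subseteq Z\subseteq T$ there is $g\in G$ with $gT\cap Z=Y$.
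\end{defin}

\begin{lem}\label{lem:shatter}
If some cell is shattered, then $G$ has a nowhere dense base.
\end{lem}

\begin{proof}
Let $T$ be a shattered cell over the entries of an $m$-tuple $a$. For $b=ga$ put $T^b=gT$, which depends only on $b$. We first find a nowhere dense set $R$ such that $G_R$ fixes $T$ pointwise.

Write $T$ as an increasing union of finite sets $Z_n$. For each subset $Y$ of $Z_n$ choose one $b\in Ga$ with $T^b\cap Z_n=Y$, and let $\mu_n$ be the uniform probability measure on these tuples. The limit of the $\mu_n$ along a non-principal ultrafilter is a finitely additive probability measure $\mu$ on all subsets of $Ga$. For distinct $z,z'\in T$, the set of $b$ such that $T^b$ contains exactly one of $z,z'$ has measure $1/2$.

For $V\subseteq X$, let $\nu(V)$ be the measure of the set of tuples having an entry in $V$. The function $\nu$ is finitely subadditive, and its values on finitely many disjoint sets have sum at most $m$. A non-empty open set contains arbitrarily many disjoint cells, and hence it contains cells on which $\nu$ is arbitrarily small.

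List the pairs $\{z_n,z_n'\}$ of distinct points of $T$. Recursively choose
\begin{enumerate}
\item a tuple $b_n\in Ga$ with no entry in $V_0\cup\dots\cup V_{n-1}$, such that $T^{b_n}$ contains exactly one of $z_n,z_n'$;
\item a cell $V_n\subseteq T_n$ containing no entry of $b_0,\dots,b_n$, with $\nu(V_n)<2^{-n-2}$.
\end{enumerate}
The first choice is possible because $\nu(V_0\cup\dots\cup V_{n-1})<1/2$. The entries of the $b_n$ miss the dense open set $\bigcup_nV_n$. Together with the entries of $a$ they form a nowhere dense set $R$. The group $G_R$ preserves $T$ and every $T^{b_n}$, so it fixes $T$ pointwise.

By transitivity each $T_n$ meets a translate of $T$. So there are nowhere dense sets $R_n$ and cells $U_n\subseteq T_n$ such that $G_{R_n}$ fixes $U_n$ pointwise. Shrink $U_n$ so that it misses $R_0\cup\dots\cup R_n$, and put
\[
R^*=\bigcup_n\Bigl(R_n\setminus\bigcup_{j<n}U_j\Bigr).
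\]
This set misses every $U_n$, so it is nowhere dense. By induction on $n$, the group $G_{R^*}$ fixes $R_n$ and $U_n$ pointwise. Since $\bigcup_nU_n$ is dense and the topology is Hausdorff, $G_{R^*}=1$.
\end{proof}

\begin{lem}\label{lem:param}
Suppose that no cell is shattered. Let $W$ be a union of cells over a finite set $F$, and let $T$ be a cell disjoint from $W$. Then there is a finite set $F'\supseteq F$, disjoint from $W$, such that $T$ contains a cell over $F'$.
\end{lem}

\begin{proof}
Shrink $T$ so that it misses $F$, and suppose that the conclusion fails. Then for every finite $E\supseteq F$ disjoint from $W$, each point of $T\setminus E$ can be moved out of $T$ by an element of $G_E$.

Let $Y\subseteq Z\subseteq T$ be finite, with $Z\setminus Y=\{z_1,\dots,z_r\}$. Starting with $g_0=1$, we construct $g_i\in G_F$ that moves $z_1,\dots,z_i$ out of $T$ and fixes the rest of $Z$. The set $E=F\cup g_{i-1}(Z\setminus\{z_i\})$ omits $z_i$, and it is disjoint from $W$ because $g_{i-1}$ preserves $W$. Choose $h\in G_E$ with $hz_i\notin T$, and put $g_i=hg_{i-1}$. In the end $g_r^{-1}T\cap Z=Y$. Thus $T$ is shattered, a contradiction.
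\end{proof}

\subsection{Automorphisms Preserving a Colouring}

For the rationals one finds an interval in which every colour is dense or absent, and goes back and forth inside it \cite{LNS10}. We follow this idea, but the region in which points may move is allowed to grow during the construction.

\begin{lem}\label{lem:nobase}
If $G$ has no nowhere dense base, then $D(G)=\omega$.
\end{lem}

\begin{proof}
Let $c$ be a colouring of $X$ with finitely many colours. Call a cell \emph{uniform} if every colour occurring in it is dense in it. A cell contained in a uniform cell is uniform. Every non-empty open set contains a uniform cell, namely a cell in it with the fewest colours.

A \emph{window} is a possibly empty union $W$ of uniform cells over one finite set $F$, which we call a \emph{support} of $W$. Note that $F\cap W=\emptyset$, and that every larger finite set disjoint from $W$ is also a support. No cell is shattered, by Lemma~\ref{lem:shatter}. Applying Lemma~\ref{lem:param} to a uniform cell gives the following.
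\begin{itemize}
\item[$(*)$] If $W$ is a window, then every non-empty open set disjoint from $W$ contains a cell $V$ such that $W\cup V$ is a window.
\end{itemize}

For a window $W$ and finite tuples $a,b$, write $a\equiv_Wb$ if for every nowhere dense set $R\subseteq X\setminus W$ there is $g\in G_R$ with $ga=b$. This is an equivalence relation. It passes to corresponding subtuples, and it persists when $W$ is enlarged. If $F$ is a support of $W$, then $\equiv_W$ is invariant under $G_F$, and $a\equiv_Wb$ implies $b\in G_Fa$ (take $R=F$). If $x\equiv_Wy$ for distinct points $x,y$, then $x\in W$ (otherwise take $R=\{x\}$), and so $x$ and $y$ lie in the same uniform cell over $F$.

\begin{claim}\label{cl:diag}
Let $W$ be a window, and let $(a_n,b_n)$, $n\in\omega$, be pairs of tuples such that $a_n\not\equiv_{W'}b_n$ for every $n$ and every window $W'\supseteq W$. Then there is a nowhere dense set $R\subseteq X\setminus W$ with $b_n\notin G_Ra_n$ for all $n$.
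\end{claim}

To prove the claim, start with $W_0=W$. Given a window $W_n\supseteq W$, choose a nowhere dense set $R_n\subseteq X\setminus W_n$ with $b_n\notin G_{R_n}a_n$. If $T_n$ meets $W_n$, let $W_{n+1}=W_n$. Otherwise use $(*)$ to form a window $W_{n+1}$ by adding a cell inside $T_n$ that misses $R_0\cup\dots\cup R_n$. The set $R=\bigcup_nR_n$ misses the dense open set $\bigcup_nW_n$, so it is as required.

\begin{claim}\label{cl:ext}
If $a\equiv_Wb$ and $u$ is a tuple, then $au\equiv_{W'}bv$ for some tuple $v$ and some window $W'\supseteq W$.
\end{claim}

Otherwise apply Claim~\ref{cl:diag} to the pairs $(au,bv)$, where $v$ ranges over all tuples of the same length as $u$. No element of the resulting group $G_R$ takes $a$ to $b$, contrary to $a\equiv_Wb$.

\begin{claim}\label{cl:col}
If $a\equiv_Wb$ and the point $x$ does not occur in $a$, then $ax\equiv_{W'}by$ for some window $W'\supseteq W$ and some point $y$ with $c(y)=c(x)$.
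\end{claim}

By Claim~\ref{cl:ext} we may enlarge $W$ and assume that $ax\equiv_Wby_0$ for some $y_0$. We are done if $y_0=x$, so suppose that $y_0\neq x$. Then $x,y_0\in W$. If $F$ is a support of $W$, then every point of the cell $G_{Fx}y_0$ is $\equiv_W$-equivalent to $x$. Choose such a point $x_1$ that does not occur in $ax$. Claim~\ref{cl:ext}, applied to $x_1\equiv_Wx$, gives a window $W'\supseteq W$ and a tuple $d$ with
\[
x_1ax\equiv_{W'}xd.
\]
Thus $ax\equiv_{W'}d$. As $x_1$ does not occur in $ax$, the point $x$ does not occur in $d$.

Let $F'$ be a support of $W'$. Then $x\notin F'$, so $C=G_{F'ad}\,x$ is a cell. By invariance, $ax'\equiv_{W'}d\equiv_{W'}ax$ for every $x'\in C$. Take $g\in G_{F'}$ with $g(ax)=by_0$. Applying $g$ gives
\[
by\equiv_{W'}by_0\equiv_{W'}ax\qquad\text{for every }y\in gC.
\]
The set $gC$ is a non-empty open subset of the uniform cell $G_{F'}x$. It therefore contains a point of colour $c(x)$, which proves the claim.

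\medskip
Since there is no nowhere dense base, Claim~\ref{cl:diag}, with the empty window, shows that $x\equiv_Wy_0$ for some window $W$ and some distinct points $x,y_0$. Let $F$ be a support of $W$. The cell $G_{Fx}y_0$ lies in the uniform cell $G_Fx$, so it contains a point $y$ of colour $c(x)$. Then $y\neq x$ and $x\equiv_Wy$.

Starting from $x\mapsto y$, apply Claim~\ref{cl:col} alternately to the domain and to the range. This yields a colour-preserving permutation of $X$ that moves $x$ and agrees with an element of $G$ on each finite set. It belongs to $G$, so $c$ is not distinguishing.
\end{proof}

\section{Primitive Structures with Algebraicity}\label{sec:alg}

In this section $G$ is primitive and has algebraicity, and $|\acl(F)|\leq\varphi(n)$ whenever $|F|\leq n$. If $y\in\acl(x)$, then $\acl(y)\subseteq\acl(x)$, and these finite sets have the same size by transitivity. So the sets $\acl(x)$ form an invariant partition, and primitivity gives $\acl(x)=\{x\}$.

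We call a set \emph{definable} if it belongs to the Boolean algebra generated by the cells and the finite sets. This algebra is countable and $G$-invariant. A definable set is $G_F$-invariant for every sufficiently large finite set $F$. If it is infinite, then it contains a cell over each such $F$, because $\acl(F)$ is finite. We write $U=^*V$ if the symmetric difference $U\triangle V$ is finite.

The second part of the next lemma is a special case of the theorem of Brailovsky, Pasechnik and Praeger \cite{BPP95} on sets that are close to their translates. We include a short proof.

\begin{lem}\label{lem:almost}
Let $U$ be definable.
\begin{enumerate}
\item There is $k$ such that $|U'\triangle U''|\leq k$ for all translates $U'=^*U''$ of $U$.
\item If $U$ is infinite and coinfinite, and $g\in G$ satisfies $gU'=^*U'$ for every translate $U'$ of $U$, then $g=1$.
\end{enumerate}
\end{lem}

\begin{proof}
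Let $U$ be $G_E$-invariant. The set $gU\triangle hU$ is invariant under $G_{gE\cup hE}$. If it is finite, then it lies in $\acl(gE\cup hE)$, so we can take $k=\varphi(2|E|)$.

The elements $g$ in item (2) form a normal subgroup $N$. If $N\neq1$, then $N$ is transitive by primitivity. It acts isometrically on the affine Hilbert space $1_U+\ell^2(X)$ by permuting coordinates, and the orbit of $1_U$ is bounded by item (1). The circumcentre of this orbit is fixed by $N$, so it is a constant function. But no constant function lies in $1_U+\ell^2(X)$ when $U$ is infinite and coinfinite.
\end{proof}

\subsection{Minimal Sets}

An infinite definable set is \emph{minimal} if it does not split into two infinite definable sets. When there is such a set, we break symmetry by counting. Finite sets of increasing size are used for a similar purpose in the fixing type argument of \cite{LNS10}.

\begin{lem}\label{lem:minimal}
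If there is a minimal set, then $D(G)=2$.
\end{lem}

\begin{proof}
Suppose first that some minimal set $U$ is coinfinite. Two translates of $U$ are either $=^*$-equivalent or have finite intersection. Let $U_0,U_1,\dots$ be translates representing the distinct $=^*$-classes, and let $k$ be as in Lemma~\ref{lem:almost}. Recursively choose finite sets $B_n\subseteq U_n\setminus\bigcup_{i<n}U_i$ so that the numbers
\[
m_n=|(B_0\cup\dots\cup B_n)\cap U_n|
\]
satisfy $m_{n+1}>m_n+k$. For $A=\bigcup_nB_n$ we have $|A\cap U_n|=m_n$. If $g\in\Stab(A)$ and $gU_n=^*U_j$, then $|m_n-m_j|\leq k$, so $j=n$. By Lemma~\ref{lem:almost} the set $A$ is rigid.

Otherwise $X$ itself is minimal, so $X\setminus\acl(F)$ is the only cell over $F$. We recall why $\acl$ then has the exchange property. Suppose that $x\in\acl(Ef)\setminus\acl(E)$ and $f\notin\acl(Ex)$. The pairs $(x',f')$ with $x'\notin\acl(E)$ and $f'\notin\acl(Ex')$ form one orbit of $G_E$, so they all satisfy $x'\in\acl(Ef')$. But one point $f'$ can be paired in this way with more than $\varphi(|E|+1)$ points $x'$, a contradiction.

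Thus $\acl$ is the closure operator of a matroid on $X$, and any two independent tuples of the same length lie in one orbit. As $G$ has algebraicity there is a circuit, say of size $m+1$. We have $m\geq2$, because any two distinct points are independent. For $A\subseteq X$, let $\rho_A(x)$ be the number of circuits of size $m+1$ that contain $x$ and whose other points lie in $A$.

\begin{claim*}
Let $Z$ be finite, $A\subseteq Z$ and $x\in Z$. There is a finite set $F$ such that $\rho_{A\cup F}(x)=\rho_A(x)+1$ and $\rho_{A\cup F}(y)=\rho_A(y)$ for all $y\in Z\setminus\{x\}$.
\end{claim*}

To prove the claim, choose $f_1,\dots,f_{m-1}$ independent over $Z$. The independent tuple $(x,f_1,\dots,f_{m-1})$ extends to a circuit $\{x\}\cup F$, where $F=\{f_1,\dots,f_m\}$. The rank of $F$ over $Z$ is $m-1$. Any $m-1$ points of $F$ span $F$ over $x$, so every proper subset of $F$ is independent over $Z$. In particular $F\cap Z=\emptyset$.

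Let $C\subseteq Z\cup F$ be a circuit of size $m+1$ that meets $F$. Then $C\cap F$ is dependent over $Z$, so $C=F\cup\{y\}$ with $y\in Z$. If $y\neq x$, then $x$ and $y$ are independent points of $Z\cap\acl(F)$, and the rank of $F$ over $Z$ is at most $m-2$. Hence $C=F\cup\{x\}$, and the claim follows.

Enumerate $X$ as $x_0,x_1,\dots$ and start with $A=\emptyset$. At stage $n\geq1$, apply the claim repeatedly, with $x=x_n$ and $Z=A\cup\{x_0,\dots,x_n\}$ for the current set $A$, until $\rho_A(x_n)>\rho_A(x_{n-1})$. Later stages do not change these values. For the final set $A$ the function $\rho_A$ is injective and invariant under $\Stab(A)$, so $A$ is rigid.
\end{proof}

\subsection{Large Blocks}

For a finite set $C$, write $z\sim_Cz'$ if $\acl(Cz)=\acl(Cz')$. The class $[z]_C$ is the \emph{block} of $z$ over $C$. It has at most $\varphi(|C|+1)$ points, and it can only grow when $C$ is enlarged.

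\begin{defin}
A cell $I$ over $E$ is \emph{settled} (over $E$) if $[t]_C=[t]_E$ for every finite $C\supseteq E$ and every $t\in I\setminus\acl(C)$.
\end{defin}

If $I$ is settled over $E$ and $E'\supseteq E$, then every cell over $E'$ inside $I$ is settled over $E'$. On the other hand, if a cell $I$ over $E$ contains no settled cell, then the blocks $[z]_C$ with $C\supseteq E$ and $z\in I\setminus\acl(C)$ have unbounded size. Indeed, if $[z]_C$ had maximal size, then $G_Cz$ would be settled over $C$.

\begin{lem}\label{lem:blocks}
If some infinite, coinfinite definable set $U$ contains no settled cell, then $D(G)=2$.
\end{lem}

\begin{proof}
List as $(U_n,V_n)$, $n\geq1$, with repetitions allowed, the pairs of translates of $U$ that have infinite symmetric difference. By Lemma~\ref{lem:almost} it suffices to find a set $A$ such that no element of $\Stab(A)$ takes any $U_n$ to $V_n$. Write $X$ as an increasing union of finite sets $X_n$.

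For each $n$ choose a finite set $E\supseteq X_n$ such that $U_n$ and $V_n$ are $G_E$-invariant, and a cell $I\subseteq U_n\triangle V_n$ over $E$. This cell lies in a translate of $U$. So we can choose $C_n\supseteq E$ and $z\in I\setminus\acl(C_n)$ with $[z]_{C_n}$ as large as we wish. This block is a union of blocks over $X_n$, whose sizes are bounded. Take one point from each of them, including $z$, and then delete $z$ if that is necessary for item (2) below. In this way we obtain finite sets $Y_n\subseteq X\setminus\acl(C_n)$ such that
\begin{enumerate}
\item distinct points of $Y_n$ are related by $\sim_{C_n}$ but not by $\sim_{X_n}$;
\item $|Y_n\cap U_n|\neq|Y_n\cap V_n|$;
\item $2\leq|Y_1|<|Y_2|<\cdots$.
\end{enumerate}
Call an image of $Y_n$ under an element of $G_{C_n}$ a set of \emph{kind $n$}. Such a set also satisfies item (1), and it has as many points as $Y_n$ in each of $U_n$ and $V_n$.

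By Lemma~\ref{lem:neumann} we can choose sets $B_1,B_2,\dots$, infinitely many of each kind, with
\[
B_j\cap\acl(X_j\cup B_1\cup\dots\cup B_{j-1})=\emptyset.
\]
Let $A=\bigcup_jB_j$.

\begin{claim*}
For every $g\in\Stab(A)$ and every $n$ there is $r$ such that, for almost all $B_j$ of kind $n$, the set $gB_j$ is contained in a single set $B_{j'}$ of kind less than $r$.
\end{claim*}

To prove the claim, choose $r$ with $gC_n\subseteq X_r$. If $B_j$ has kind $n$, then the points of $gB_j$ are pairwise related by $\sim_{X_r}$. For almost all $j$ they avoid $B_1\cup\dots\cup B_r$. If two of them satisfied $z\in B_i$ and $z'\in B_{i'}$ with $r<i<i'$, then $z'\in\acl(X_rz)\subseteq\acl(X_{i'}\cup B_i)$, contrary to the choice of $B_{i'}$. So $gB_j$ lies in one set $B_{j'}$. This set has two points related by $\sim_{X_r}$, so its kind is less than $r$ by item (1).

Now fix $g\in\Stab(A)$ and $n$, and apply the claim also to $g^{-1}$ and each kind less than $r$. The map $j\mapsto j'$ is finite-to-one. So for almost all $B_j$ of kind $n$, the set $g^{-1}B_{j'}$ lies in a single $B_i$, which must be $B_j$. Thus $gB_j=B_{j'}$, and $B_{j'}$ has kind $n$ by item (3). If $gU_n=V_n$, then $|B_j\cap U_n|=|B_{j'}\cap V_n|$, contrary to item (2).
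\end{proof}

\subsection{The Remaining Case}

We now assume that neither Lemma~\ref{lem:minimal} nor Lemma~\ref{lem:blocks} applies. Then every infinite definable set splits into two infinite definable sets, and hence contains a settled cell.

Let $\Omega$ be the space of non-principal ultrafilters on the algebra of definable sets, with basic clopen sets $\cl{V}=\{p\in\Omega:V\in p\}$. It is compact and metrizable, and it has no isolated points because there is no minimal set. The group $G$ acts on $\Omega$ by homeomorphisms. We shall find a nowhere dense base for this action.

\begin{defin}
A point $f$ is \emph{above} a point $t$ over a finite set $E$ if $\acl(Et)\subsetneq\acl(Ef)$. A cell over $E$ is \emph{low} if it is settled over $E$ and one of its points, and hence each, has a point above it over $E$.
\end{defin}

\begin{lem}\label{lem:low}
\leavevmode
\begin{enumerate}
\item Every infinite definable set contains a low cell.
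\item Let $E$ be finite, and let $W$ be a union of cells, each low over some subset of $E$. Then for every $t\in W$ there is a point $f\notin W$ above $t$ over $E$.
\end{enumerate}
\end{lem}

\begin{proof}
For item (1), take a cell $I$ in the given set that is settled over some $E$, and let $t\in I$. By transitivity and algebraicity, $t\in\acl(F)$ for some set $F=\{f_1,\dots,f_m\}$ omitting $t$. Since $\acl(t)=\{t\}$, Lemma~\ref{lem:neumann} applied to $G_t$ lets us assume that $F\cap\acl(Et)=\emptyset$. Let $i$ be least with $t\in\acl(Ef_1\dots f_i)$, and put $E'=Ef_1\dots f_{i-1}$. Then $t\notin\acl(E')$, so $[t]_{E'}=[t]_E\subseteq\acl(Et)$, and this block omits $f_i$. Hence $f_i$ is above $t$ over $E'$, and the cell $G_{E'}t$ is low.

For item (2), let $t$ lie in a cell that is low over $E_0\subseteq E$. A point above $t$ over $E_0$ has an infinite orbit under $G_{E_0t}$. So one such point lies outside $\acl(Et)$, and it is above $t$ over $E$. If it belongs to $W$, repeat the argument from that point. The closures over $E$ increase strictly and have at most $\varphi(|E|+1)$ points, so we eventually leave $W$.
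\end{proof}

Fix a cell $I$ that is low over a finite set $E_0$, and put
\[
U=\bigcup_{t\in I}[t]_{E_0}.
\]
Every orbit of $G_{E_0}$ in $U$ meets any given one of these blocks. Points of the same block have the same closure over every $C\supseteq E_0$. It follows that $U$ is a finite union of cells that are low over $E_0$. By Lemma~\ref{lem:low}(2) some point lies outside $U\cup\acl(E_0)$. Its cell over $E_0$ misses $U$, so $U$ is coinfinite.

\begin{lem}\label{lem:fibres}
Let $U'$ be a translate of $U$ and let $W$ be a finite union of low cells. There is a nowhere dense set $R\subseteq\Omega\setminus\cl{W}$ such that $gU'=^*U'$ for every $g\in G_R$.
\end{lem}

\begin{proof}
By translating and then enlarging $W$, we may assume that $U'=U\subseteq W$. Choose a finite set $E\supseteq E_0$ such that each cell making up $W$ is low over a subset of $E$. Enumerate $U\setminus\acl(E)$ without repetition as $t_1,t_2,\dots$.

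By Lemma~\ref{lem:low}(2), for each $t\in U\setminus\acl(E)$ there is a cell $\Phi(t)$ over $Et$ that misses $W$ and consists of points above $t$ over $E$. Choosing it for one point of each orbit of $G_E$ and translating, we arrange that $u\Phi(t)=\Phi(ut)$ for all $u\in G_E$. If $f\in\Phi(t)$, then $t\in\acl(Ef)$. So a point lies in $\Phi(t)$ for at most $k=\varphi(|E|+1)$ values of $t$, and hence an ultrafilter contains $\Phi(t)$ for at most $k$ values of $t$.

For $g\in G$ and $p\in\Omega$ define
\[
\Sigma_g(p)=\{gt: t\in U\setminus\acl(E),\ g\Phi(t)\in p\}.
\]
This set has at most $k$ points, and it depends only on $p$ and the coset $gG_E$. For $u\in G_{gE}$ we have $ugG_E=gG_E$, and therefore
\[
\Sigma_g(up)=\Sigma_{ug}(up)=u\Sigma_g(p).
\]

Let $g_1,g_2,\dots$ represent the countably many left cosets of $G_E$. For $i\leq n$ choose $p_{in}\in\cl{\Phi(t_n)}$, and put $C=E\cup g_iE\cup\{t_n\}$. By Lemma~\ref{lem:neumann}, some $u\in G_C$ moves $\Sigma_{g_i}(p_{in})\setminus\acl(C)$ off $\Sigma_{g_i}(p_{in})$. Then $q_{in}=up_{in}$ also lies in $\cl{\Phi(t_n)}$, and
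\begin{equation}\label{eq:pin}
\Sigma_{g_i}(p_{in})\cap\Sigma_{g_i}(q_{in})\subseteq\acl(E\cup g_iE\cup\{t_n\}).
\end{equation}
Let $R=\{p_{in},q_{in}:i\leq n\}$. This set misses $\cl{W}$.

To see that $R$ is nowhere dense, take a non-empty open set $O\subseteq\Omega$, and choose $p\in O$ for which $J=\{n:\Phi(t_n)\in p\}$ is as large as possible. The non-empty open set $O\cap\bigcap_{n\in J}\cl{\Phi(t_n)}$ misses $\cl{\Phi(t_n)}$ for all $n\notin J$. So it contains only finitely many points of $R$, and removing them leaves a non-empty open set.

Let $g\in G_R$, say $g\in g_iG_E$, and let $n\geq i$. Since $g$ fixes $p_{in}$ and $q_{in}$, both ultrafilters contain $g\Phi(t_n)$. So $gt_n$ belongs to the left side of \eqref{eq:pin}. Thus
\[
gt\in\acl(E\cup gE\cup\{t\})\qquad\text{for almost all }t\in U.
\]
The same statement for $g^{-1}$, translated by $g$, says that $t\in\acl(E\cup gE\cup\{gt\})$ for almost all $t\in U$. As the cells of $U$ over $E_0$ are settled, almost all $t\in U$ satisfy
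\[
gt\in[t]_{E\cup gE}=[t]_{E_0}\subseteq U.
\]
So $gU\setminus U$ is finite. Likewise $g^{-1}U\setminus U$ is finite, and hence $gU=^*U$.
\end{proof}

\begin{lem}\label{lem:last}
Under the assumptions of this subsection, $D(G)=2$.
\end{lem}

\begin{proof}
List the translates of $U$ as $U_0,U_1,\dots$ and the infinite definable sets as $Z_0,Z_1,\dots$. At stage $n$, let $R_n$ be given by Lemma~\ref{lem:fibres} for $U_n$ and $W=V_0\cup\dots\cup V_{n-1}$. Then use Lemma~\ref{lem:low}(1) to choose a low cell $V_n\subseteq Z_n$ such that $\cl{V_n}$ misses $R_0\cup\dots\cup R_n$. The set $R=\bigcup_nR_n$ misses every $\cl{V_n}$, so it is nowhere dense. By Lemma~\ref{lem:almost} we have $G_R=1$. Lemma~\ref{lem:mark} now gives a non-empty closed set $K\subseteq\Omega$ that is preserved by no element of $G$ except the identity.

It remains to encode $K$ by a subset of $X$. List as $Y_0,Y_1,\dots$, each infinitely often, the definable sets $V$ for which $\cl{V}$ meets $K$, and list the other definable sets as $N_0,N_1,\dots$. The set $Y_j\setminus(N_0\cup\dots\cup N_j)$ belongs to an ultrafilter in $K$, so it is infinite. Choose a point $a_j$ in it, distinct from the earlier ones, and let $A=\{a_j:j\in\omega\}$. For definable $V$, the set $A\cap V$ is infinite exactly when $\cl{V}$ meets $K$. Since $K$ is closed, every element of $\Stab(A)$ preserves $K$. So $A$ is rigid.
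\end{proof}

All the lemmas used in the proof of the Main Theorem are now established.

\section{Conclusion}

The criterion in item (1) of the Main Theorem is often easy to test. A nowhere dense set of rationals misses an interval, so it is not a base, and we recover $D(\mathbb{Q},<)=\omega$. In the rational Urysohn space all pairs are separated, and a sphere $T$ of radius 1 is shattered. Indeed, for finite $Y\subseteq Z\subseteq T$ and small rational $\varepsilon>0$, there is a point at distance 1 from each point of $Y$ and at distance $1+\varepsilon$ from each point of $Z\setminus Y$. Lemmas~\ref{lem:base} and~\ref{lem:shatter} then give the value 2 found in \cite{BLPS}.

The same lemmas give the value 2 for the disjoint union of $n$ random tournaments, in which the out-neighbourhood of a vertex is shattered. For $n\geq3$ this corrects the value listed in Section 5.2 of the arXiv version of \cite{LNS10}. The reason is that the copies can receive pairwise non-isomorphic rigid 2-colourings, obtained for instance by varying the ranks used in Lemma~\ref{lem:mark}.

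Primitivity cannot be weakened to transitivity in item (2). As observed in \cite{BLPS}, doubling each vertex of the Rado graph gives a transitive homogeneous structure in a finite language with distinguishing number 3. That paper also asks which spaces $\US$ are primitive, and we record the elementary answer.

\begin{prop}
The space $\US$ is imprimitive if and only if $\SetS\setminus\{0\}$ can be partitioned into non-empty sets $I$ and $J$ with $2s<t$ for all $s\in I$ and $t\in J$.
\end{prop}

\begin{proof}
Given such a partition, the triangle inequality shows that $d(x,y)\in I\cup\{0\}$ defines a non-trivial invariant equivalence relation. Conversely, by homogeneity every non-trivial invariant equivalence relation has this form for some non-empty proper subset $I$ of $\SetS\setminus\{0\}$. If $s\in I$ and $t\in\SetS$ satisfy $0<t\leq2s$, then a triangle with sides $s,s,t$ embeds in $\US$, so $t\in I$.
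\end{proof}

A counterexample to the conjecture would have to have an infinite language, and finite sets of a fixed size whose algebraic closures are infinite or arbitrarily large. Our argument needs the uniform bound already in Lemma~\ref{lem:almost}. By the Main Theorem, a positive answer to the following would prove the conjecture in full.

\begin{problem*}
Does every countably infinite primitive structure with algebraicity have distinguishing number $2$?
\end{problem*}

\begin{thebibliography}{99}

\bibitem{AC96} M. O. Albertson and K. L. Collins, Symmetry breaking in graphs, \emph{Electron. J. Combin.} \textbf{3} (1996), R18.

\bibitem{B77} L. Babai, Asymmetric trees with two prescribed degrees, \emph{Acta Math. Acad. Sci. Hungar.} \textbf{29} (1977), 193--200.

\bibitem{B22} L. Babai, Asymmetric coloring of locally finite graphs and profinite groups: Tucker's Conjecture confirmed, \emph{J. Algebra} \textbf{607} (2022), 64--106.

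\bibitem{BD10} A. Bonato and D. Deli\'c, Distinguishing number and adjacency properties, \emph{J. Comb.} \textbf{1} (2010).

\bibitem{BLPS} A. Bonato, C. Laflamme, M. Pawliuk and N. Sauer, Distinguishing number of universal homogeneous Urysohn metric spaces, arXiv:1811.06023.

\bibitem{BPP95} L. Brailovsky, D. V. Pasechnik and C. E. Praeger, Subsets close to invariant subsets for group actions, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 2283--2295.

\bibitem{C90} P. J. Cameron, \emph{Oligomorphic Permutation Groups}, London Math. Soc. Lecture Note Ser. 152, Cambridge University Press, 1990.

\bibitem{C26} P. J. Cameron, Filters, topologies, the Rado graph and the Urysohn space, arXiv:2602.22864.

\bibitem{CNS84} P. J. Cameron, P. M. Neumann and J. Saxl, On groups with no regular orbits on the set of subsets, \emph{Arch. Math.} \textbf{43} (1984), 295--296.

\bibitem{Co15} G. Conant, Distance structures for generalized metric spaces, arXiv:1502.05002.

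\bibitem{IKT07} W. Imrich, S. Klav\v{z}ar and V. Trofimov, Distinguishing infinite graphs, \emph{Electron. J. Combin.} \textbf{14} (2007), R36.

\bibitem{LNS10} C. Laflamme, L. Nguyen Van Th\'e and N. W. Sauer, Distinguishing number of countable homogeneous relational structures, \emph{Electron. J. Combin.} \textbf{17} (2010), R20; arXiv:0804.4019.

\bibitem{L23} F. Lehner, Asymmetric colouring of locally compact permutation groups, \emph{Bull. London Math. Soc.} \textbf{55} (2023).

\bibitem{LWZ26} H. Lei, Y. Wang and Y. Zhao, Colorings breaking prescribed families of graph automorphisms, arXiv:2611.02762.

\bibitem{MP90} H. D. Macpherson and C. E. Praeger, Maximal subgroups of infinite symmetric groups, \emph{J. London Math. Soc.} (2) \textbf{42} (1990), 85--92.

\bibitem{STW12} S. M. Smith, T. W. Tucker and M. E. Watkins, Distinguishability of infinite groups and graphs, \emph{Electron. J. Combin.} \textbf{19} (2012); arXiv:1106.4778.

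\end{thebibliography}

\end{document}
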